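# The index formula on orbifolds, by flattening cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maulik and Treumann extended Kashiwara's index formula to real analytic orbifolds by gluing the formula for manifolds, using cosheaves on a subanalytic site. We give a short direct proof that does not assume the formula for manifolds. Up to sign, the indicator function of a cell in $\mathbb R^n$ differs from that of its projection by two functions whose characteristic cycles lie in half-spaces. Such cycles have intersection number zero with the zero section, so the formula reduces to the case of a point.

## 1. Introduction

Let $X$ be a real analytic orbifold. Write $|X|$ for its coarse space, $G_x$ for the isotropy group at $x$, and $\zeta_X$ for the zero section of $T^*X$. We do not assume that $X$ is compact, effective or orientable.

**Theorem.** *Let $f$ be a compactly supported $\mathbb Q$-valued constructible function on $X$, with characteristic cycle $CC(f)$. Then*
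$$
\int_{|X|}\frac{f(x)}{|G_x|}\,d\chi \;=\; CC(f)\cdot\zeta_X .
$$

**Previous results.** For $X$ compact and $f=1$, this is Satake's Gauss–Bonnet theorem [Sa].

For manifolds it is Kashiwara's index formula [K], preceded in the complex case by [BDK] and [D]. Its proofs use Morse theory for constructible sheaves [K], [Sc], the functorial calculus of microlocal classes [KS, Cor. 9.5.2], [KS2], or geometric measure theory [F].

For Deligne–Mumford stacks, Behrend [B, §1.4] proved special cases of a Chern–Mather version and raised the general question. See also Jiang [J, §4.1].

The theorem for real analytic orbifolds is due to Maulik and Treumann [MT, Thm. 4.5], who treat the oriented case. Theirs is the only proof I know in this generality. They quote Kashiwara's formula and the bijectivity of $CC$. They then show that constructible functions and Lagrangian cycles form cosheaves on a Grothendieck site, map both to the cosheafification of the constant precosheaf, and take global sections over $X$.

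**What is new.** The contribution is the proof, given in Section 3. It has three steps.

1. If a closed set is stable under translation in one direction, its characteristic cycle lies in a half-space.
2. Therefore flattening a cell onto its base changes the intersection number only by the sign by which it changes the Euler characteristic. This proves the formula in $\mathbb R^n$.
3. On an orbifold, cut $f$ into pieces supported in charts. For each piece, both sides are $1/|G|$ times their Euclidean counterparts.

Steps 1 and 2 replace Kashiwara's theorem, and Step 3 replaces the cosheaves. The proof uses no index theorem, local or global, and no Morse theory, direct image formula or bijectivity of $CC$. The only characteristic cycle whose multiplicity we need is that of a point. Section 4 deduces the statement in the exact form given in [MT].

**Credit.** Step 1 is a special case of the microlocal cut-off lemma [KS, Prop. 5.2.3], and we prove it directly. Half-open bands with microsupport in a half-space are familiar from Tamarkin's work [T]. Cutting a function into pieces of small support appears in [MT, proof of Prop. 3.3], and proving a Gauss–Bonnet formula on Euclidean pieces goes back to Allendoerfer and Weil [AW]. I have not found the argument of Step 2 in the literature.

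## 2. Definitions and quoted facts

This section defines the two sides of the formula and lists the background facts used in the proof. A function on a real analytic manifold is *constructible* if it is locally a finite $\mathbb Q$-linear combination of indicator functions $1_A$ of subanalytic sets.

### Cells and the Euler integral

Bounded subanalytic subsets of $\mathbb R^n$ are definable in the o-minimal structure $\mathbb R_{\rm an}$, and definable sets are subanalytic [vdD1].

*Bounded cells* are defined inductively. The only cell in $\mathbb R^0$ is the point. A bounded cell in $\mathbb R^k$ is a *graph* or a *band*,
$$
\{(y,t): y\in B,\ t=a(y)\}
\qquad\text{or}\qquad
\{(y,t): y\in B,\ a(y)<t<b(y)\}.
$$
Here $B\subset\mathbb R^{k-1}$ is a bounded cell and $a,b$ are bounded continuous definable functions on $B$, with $a<b$ for a band.

We use the following facts from [vdD2, Ch. 3 §2 and Ch. 4 §2].

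* **(O1)** Cells are locally closed. Every bounded definable set is a finite disjoint union of bounded cells.
* **(O2)** The Euler characteristic $\chi$ of definable sets is additive, and $\chi(C)=(-1)^{\dim C}$ for a cell $C$. If every fibre of a definable map $A'\to A$ has exactly $d$ points, then $\chi(A')=d\,\chi(A)$.

On locally closed sets, $\chi$ is the Euler characteristic $\chi_c$ with compact supports. The *Euler integral* is the linear functional with $\int 1_A\,d\chi=\chi(A)$.

### Characteristic cycles

A constructible function $h$ on a real analytic $n$-manifold $M$ has a characteristic cycle $CC(h)$, which is a subanalytic $n$-cycle in $T^*M$. As in [MT], we take the one defined in [KS, §§9.4, 9.7]. We need three of its properties.

* **(CC1)** $CC$ is linear, and commutes with restriction to open sets and with analytic isomorphisms. In particular $CC(h)$ lies over $\operatorname{supp}h$.
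* **(CC2)** $CC(1_{\{x\}})$ is the fibre $T_x^*M$, with multiplicity one.
* **(CC3)** If $Z$ is closed and subanalytic, then $CC(1_Z)$ is supported in the microsupport of $\mathbb Q_Z$. Explicitly, $CC(1_Z)$ vanishes on an open set $W\subset T^*M$ provided that
$$
\varinjlim_{V\ni x} H^*\big(Z\cap V,\ Z\cap V\cap\{u<0\};\ \mathbb Q\big)=0
$$
for every $x\in M$ and every $C^1$ function $u$ near $x$ with $u(x)=0$ and $du_x\in W$. The limit runs over neighbourhoods of $x$.

These properties belong to the construction of $CC$ and precede any index theorem. In particular (CC3) holds by definition: [KS, Def. 9.4.1] constructs the cycle as a class supported in the microsupport, and the displayed condition is the definition of the microsupport [KS, Def. 5.1.2].

### Intersection with the zero section

A form on $T^*M$ is *vertically compact* if its support is proper over $M$. A *Thom form* is a smooth, closed, vertically compact $n$-form $\tau$ with integral $1$ on each fibre, oriented as in (CC2). For compactly supported $h$, the intersection number is
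$$
CC(h)\cdot\zeta_M=\int_{CC(h)}\tau .
$$
Cycles and Thom forms have coefficients in the orientation sheaf of $M$. This twist can be ignored when $M$ is oriented.

This is the usual homological intersection number. Taking $\tau$ supported in a thin tube around the graph of $du$, for generic $u$, gives the signed count of intersection points used in [MT, §2.2].

* **(T)** Let $U\subset\mathbb R^n$ be open, and let $h$ be constructible with compact support in $U$. Then $\int_{CC(h)}\tau$ is the same for all Thom forms $\tau$ on $T^*U$.

Indeed, two Thom forms differ by $d\beta$ with $\beta$ vertically compact, by the Poincaré lemma [BT, Prop. 6.16]. Stokes' formula for subanalytic chains [H], [P] gives $\int_{CC(h)}d\beta=0$.

### Orbifolds

As usual, $|X|$ is Hausdorff and paracompact. Every point of $|X|$ is the centre of a *chart* $\pi:U\to U/G\subset|X|$. Here $U\subset\mathbb R^n$ is an open ball about $0$, and the finite group $G$ acts orthogonally, not necessarily faithfully. (Averaging coordinates linearizes a finite analytic action near a fixed point.) Changes of charts are local analytic isomorphisms.

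A function $f:|X|\to\mathbb Q$ is *constructible* if every $f\circ\pi$ is. An example is $x\mapsto 1/|G_x|$.

Generators of the ring of invariant polynomials identify $U/G$ with a semialgebraic set, and $\pi$ with a polynomial map. So $|X|$ carries the usual Euler integral, the linear functional with $\int1_A\,d\chi=\chi_c(A)$ for locally closed, relatively compact subanalytic $A$. Inside a chart it is the integral described above.

The cycle $CC(f)$ is the family of cycles $CC(f\circ\pi)$, which is compatible with changes of charts by (CC1). A Thom form $\tau$ on $T^*X$ is a compatible family of Thom forms $\tau_U$. One exists, because the Thom form that [MQ] attaches to a Riemannian metric is natural under local isometries.

We put $CC(f)\cdot\zeta_X=\int_{CC(f)}\tau$. As always on an orbifold [Sa], the integral is computed with a partition of unity and with weight $1/|G|$ in each chart. In particular, if $f$ has compact support in one chart $U/G$, then
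$$
CC(f)\cdot\zeta_X=\frac1{|G|}\int_{CC(f\circ\pi)}\tau_U. \tag{1}
$$
We prove the Theorem for every choice of $\tau$.

## 3. The proof

Write points of $T^*\mathbb R^n$ as $(x,\xi)$.

### Step 1. Half-spaces

**Lemma.** *Let $Z\subset\mathbb R^n$ be closed and subanalytic, and let $v\neq0$ be a vector with $Z+sv\subset Z$ for all $s\ge0$. Then $CC(1_Z)$ is supported in $\{\xi(v)\ge0\}$.*

*Proof.* We apply (CC3) to $W=\{\xi(v)<0\}$. Suppose $u(x)=0$ and $du_x(v)<0$. Choose affine coordinates $(y,t)$ centred at $x$ with $v=\partial/\partial t$, and consider the box
$$
V=\{|y|\le\delta,\ |t|\le\varepsilon\}.
$$
For $\varepsilon$ small and then $\delta$ small, we have $\partial u/\partial t<0$ on $V$ and $u<0$ on the lid $L=V\cap\{t=\varepsilon\}$. These boxes form a basis of neighbourhoods of $x$.

Pushing points straight up to the lid keeps points of $Z$ in $Z$ and does not increase $u$. So both $Z\cap V$ and $Z\cap V\cap\{u<0\}$ deformation retract onto $Z\cap L$. The relative cohomology in (CC3) therefore vanishes. ∎

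### Step 2. Flattening cells

For a compactly supported constructible function $h$ on $\mathbb R^n$, put $I(h)=CC(h)\cdot\zeta_{\mathbb R^n}$. This is linear in $h$. By (T), we may compute it with the Thom form $\rho(\xi)\,d\xi_1\cdots d\xi_n$, where $\rho$ is *any* smooth compactly supported function with integral $1$. Choosing $\rho$ supported in the opposite open half-space gives
$$
I(h)=0\quad\text{if $CC(h)$ is supported in $\{\xi_k\ge0\}$ or in $\{\xi_k\le0\}$, for some $k$.} \tag{2}
$$

**Proposition.** *For every compactly supported constructible function $h$ on $\mathbb R^n$, we have $I(h)=\int h\,d\chi$.*

*Proof.* Regard $\mathbb R^k$ as $\mathbb R^k\times\{0\}\subset\mathbb R^n$. By (O1) and (O2), it suffices to show that
$$
I(1_C)=(-1)^{\dim C}\quad\text{for every bounded cell } C\subset\mathbb R^k,\quad 0\le k\le n .
$$
We use induction on $k$. For $k=0$ the cell is a point, and $I(1_C)=1$ by (CC2).

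Let $k\ge1$, and let $C$ be a graph or a band over $B\subset\mathbb R^{k-1}$, defined by $a$ and $b$. For a graph, set $b=a$. For a continuous definable function $g:B\to\mathbb R$, put
$$
P_g=\{(y,t):y\in B,\ t\ge g(y)\},\qquad
Q_g=\{(y,t):y\in B,\ t\le g(y)\}.
$$

We claim that $CC(1_{P_g})$ is supported in $\{\xi_k\ge0\}$. Since $g$ is continuous, $P_g$ is closed in $B\times\mathbb R$. Hence $1_{P_g}=1_Z-1_{Z'}$, where
$$
Z=\overline{P_g},\qquad Z'=Z\cap\big((\overline B\setminus B)\times\mathbb R\big).
$$
The set $\overline B\setminus B$ is closed because $B$ is locally closed. So $Z$ and $Z'$ are both closed, definable, and stable under increasing $t$. The Lemma now proves the claim. In the same way, $CC(1_{Q_g})$ is supported in $\{\xi_k\le0\}$.

Looking at one vertical line at a time, we see that
$$
1_{P_b}+1_{Q_a}-1_{B\times\mathbb R}=\pm1_C,
$$
with the sign $+$ for a graph and $-$ for a band. For the graph of the zero function this reads $1_{P_0}+1_{Q_0}-1_{B\times\mathbb R}=1_B$. Subtracting gives
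$$
\boxed{\ \pm1_C-1_B=\big(1_{P_b}-1_{P_0}\big)+\big(1_{Q_a}-1_{Q_0}\big).\ }
$$

Each bracket has compact support, because $B$, $a$ and $b$ are bounded. The characteristic cycle of the first lies in $\{\xi_k\ge0\}$, and that of the second in $\{\xi_k\le0\}$. By (2), $I$ vanishes on both. Therefore
$$
I(1_C)=\pm I(1_B)=\pm(-1)^{\dim B}=(-1)^{\dim C}. \qquad ∎
$$

### Step 3. Orbifolds

*Proof of the Theorem.* Cover $\operatorname{supp}f$ by finitely many compact sets $K_1,\dots,K_r$, each the image of a smaller concentric closed ball in some chart. Put
$$
A_i=K_i\setminus(K_1\cup\dots\cup K_{i-1}).
$$
Then $f=\sum_i f\,1_{A_i}$, and each $f\,1_{A_i}$ is constructible with support in $K_i$. Both sides of the Theorem are linear in $f$. So we may assume that $f$ has compact support in one chart $U/G$.

Let $h=f\circ\pi$. It has compact support in $U$, and we extend it by zero to $\mathbb R^n$. By (1), (T) and the Proposition,
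$$
CC(f)\cdot\zeta_X=\frac1{|G|}\,I(h)=\frac1{|G|}\int_U h\,d\chi .
$$
The fibre $\pi^{-1}(x)$ is an orbit with $|G|/|G_x|$ points. Apply (O2) over each of the finitely many sets $\{x:f(x)=c,\ |G_x|=m\}$ with $c\neq0$. This gives
$$
\frac1{|G|}\int_U h\,d\chi=\int_{|X|}\frac{f(x)}{|G_x|}\,d\chi, \tag{3}
$$
which completes the proof. ∎

## 4. The formulation of Maulik and Treumann

In [MT], $X$ is oriented. The groups $\mathrm{Fun}_c(X)$ and $\mathcal L_c(X)$ are defined as colimits over étale maps $M\to X$ from oriented real analytic manifolds. The first is spanned by classes $[M,h]$, with $h$ a compactly supported constructible function on $M$. The second is spanned by classes $[M,\eta]$, with $\eta$ a conic Lagrangian cycle lying over a compact subset of $M$. The three maps of their theorem are given on these classes by
$$
\int[M,h]=\int_Mh\,d\chi,\qquad CC[M,h]=[M,CC(h)],\qquad [M,\eta]\cap\zeta=\eta\cdot\zeta_M .
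$$

**Corollary** ([MT, Thm. 4.5]). *For every $\alpha\in\mathrm{Fun}_c(X)$, we have $\int\alpha=CC(\alpha)\cap\zeta$.*

*Proof.* For $\alpha=[M,h]$ this is the Theorem applied to $M$, and these classes span. ∎

**Remark (the dictionary).** Both formulations are now proved. For completeness, we check that they concern the same functions and the same numbers (compare [MT, Thm. 4.8 and Prop. 4.10]). Define
$$
p_![M,h](x)=|G_x|\sum_{m\mapsto x}h(m).
$$
This is the sum of $h$ over the fibre of $M\to X$, taken in the sense of stacks. For a chart it gives $(p_![U,h])\circ\pi=\sum_{\gamma\in G}h\circ\gamma$.

An étale map lifts locally to an open embedding into a chart. So cutting $h$ into pieces of small support shows that the classes $[U,h]$ coming from charts span $\mathrm{Fun}_c(X)$. For $f=p_![U,h]$, formulas (3) and (1) identify the two sides of the Theorem with $\int_Uh\,d\chi$ and $CC(h)\cdot\zeta_U$, respectively.

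Finally, $p_!$ is a bijection onto the compactly supported constructible functions on $X$. It commutes with multiplication by the functions $1_{A_i}$ of Step 3, so we may check this over a compact subset of one chart. There every function $f$ equals $p_![U,f\circ\pi]/|G|$, which gives surjectivity. Every class there can be written, by cutting and lifting, as
$$
[U,h]=\frac1{|G|}\Big[U,\ \sum_{\gamma\in G}h\circ\gamma\Big].
$$
It is therefore determined by its image under $p_!$, which gives injectivity.
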